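\documentclass[10pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}

\title[Asymptotically cylindrical shrinkers]{A short proof of the uniqueness of asymptotically cylindrical shrinking Ricci solitons}
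\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elliptic proof of the theorem of Kotschwar and Wang that an end of a gradient shrinking Ricci soliton which approaches a standard cylinder $\Ss^k\times\RR^{n-k}$, $k\geq 2$, faster than every power of the distance is exactly cylindrical. The soliton need not be complete. The covariant derivative of its curvature tensor solves a linear equation with a symmetric potential, and a single divergence identity shows that this equation has no nonzero solution of such rapid decay.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{gradient shrinking Ricci soliton}, or \emph{shrinker}, consists of a connected Riemannian manifold $(M^n,g)$ and a smooth function $f$ on $M$ such that
\begin{equation}\label{eq:grs}
 \Rc+\nabla\nabla f=\frac{g}{2},\qquad R+|\nabla f|^2=f.
\end{equation}
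Given the first equation, the second only fixes the additive constant in $f$. Shrinkers generate self-similar solutions to the Ricci flow and arise as blow-up limits at its Type-I singularities \cite{EMT, Naber}. The round cylinders are the shrinkers which model neckpinches, and this paper concerns their rigidity at spatial infinity.

\subsection{The uniqueness problem for noncompact shrinkers}
For the mean curvature flow, L. Wang proved that an end of a self-shrinker is determined by its asymptotic cone \cite{WangConical}, and that an end which approaches a cylinder to infinite order lies in that cylinder \cite{WangCylindrical}. Kotschwar and Wang established the counterparts of both statements for Ricci shrinkers in \cite{KWConical} and \cite{KW}. None of these four results requires completeness, and each was obtained from a parabolic backward uniqueness theorem proven with Carleman inequalities. Bernstein \cite{Bernstein} later found an elliptic proof of the first of them, based on a frequency function for the drift Laplacian on conical ends.

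More is known for complete shrinkers. Li and B. Wang \cite{LiWang} showed that $\Ss^{n-1}\times\RR$ is isolated among them, and Colding and Minicozzi \cite{CMRigidity} proved the rigidity of all the round cylinders. Bamler and Lai \cite{BamlerLai} have recently given another proof, and Fang and Li \cite{FangLi} have treated cylinders over rigid Einstein manifolds. These results do not apply to an end taken by itself. For the local theorem of \cite{KW}, the original proof is the only one of which we are aware. Our purpose is to give a much shorter one.

\subsection{Shrinkers with an asymptotically cylindrical end}
We follow the notation of \cite{KW}. For $2\leq k\leq n-1$, let $g_k$ be the product metric on $\Cc^k=\Ss^k\times\RR^{n-k}$ in which the sphere has radius $\sqrt{2(k-1)}$, and put
\[
 f_k(\theta,z)=\frac{|z|^2}{4}+\frac{k}{2}.
\]
Then $(\Cc^k,g_k,f_k)$ satisfies \eqref{eq:grs}. For $r>0$, let $\Cc^k_r$ be the region $\{|z|>r\}$ if $k<n-1$ and the region $\{z>r\}$ if $k=n-1$. An \emph{end} of $(M,g)$ is an unbounded component of $M\setminus K$, where $K$ is compact.

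\begin{definition}[\cite{KW}]\label{def:acyl}
The manifold $(M,g)$ is \emph{strongly asymptotic} to $(\Cc^k,g_k)$ along the end $V$ if there are $r_0>0$ and a diffeomorphism $\Psi:\Cc^k_{r_0}\to V$ such that
\begin{equation}\label{eq:ac}
 \sup_{\Cc^k_{r_0}}|z|^l\,\big|\nabla_{g_k}^{(m)}(\Psi^*g-g_k)\big|_{g_k}<\infty\qquad\text{for all } l,m\geq 0.
\end{equation}
\end{definition}

We call an open subset of $V$ a \emph{neighborhood of infinity} if it contains $\Psi(\Cc^k_s)$ for some $s$. The result we prove is the following.

\begin{theorem}[Kotschwar--Wang]\label{thm:main}
Let $(M,g,f)$ be a shrinker, not necessarily complete, which is strongly asymptotic to $(\Cc^k,g_k)$ along the end $V$ for some $k\geq 2$. Then there is a local isometry $F:(V,g)\to(\Cc^k,g_k)$, with $f=f_k\circ F$, which maps a neighborhood of infinity $V'\subset V$ isometrically onto $\Cc^k_r$ for some $r>0$.

If $V$ is bounded by a level of $f$, in the sense that $f$ is a proper map from $V$ to an interval $(t_*,\infty)$ with $t_*>k/2$, then one may take $V'=V$.
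\end{theorem}

In \cite[Theorem 1.2]{KW} the conclusion is phrased as an isometry between $V$ and some $\Cc^k_r$. This has to be understood up to the choice of the inner boundary of the end, on which the hypothesis places no restriction. Indeed, if $\Psi$ is a compactly supported diffeomorphism of $\Cc^k$, then the end $V=\Psi(\Cc^k_1)$ of the cylinder itself satisfies Definition \ref{def:acyl}. If $V$ contains part, but not all, of some sphere $\Ss^k\times\{z\}$, then the distribution $\im\Rc$ has a noncompact leaf in $V$, so $V$ is isometric to no $\Cc^k_r$. The statement above makes this point explicit. It includes both the isometry near infinity constructed in \cite{KW} and its continuation to the whole of $V$.

We also recover the global consequence drawn in \cite{KW}.

\begin{corollary}\label{cor:main}
If the shrinker in Theorem \ref{thm:main} is complete, then it is isometric to $(\Cc^k,g_k)$, or else $k=n-1$ and it is isometric to the quotient of $(\Cc^{n-1},g_{n-1})$ by the involution $(\theta,z)\mapsto(-\theta,-z)$.
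\end{corollary}

Our proof uses \eqref{eq:ac} only for $m\leq 4$, and it relies on no result of \cite{KW}. Apart from textbook Riemannian geometry, we quote only the standard soliton identities and Aronszajn's unique continuation theorem. The latter serves only to pass from a neighborhood of infinity to the rest of the manifold.

\subsection{Overview of the proof}
Kotschwar and Wang compare $g$ with $g_k$. They first align the two soliton vector fields by a diffeomorphism, and then encode the difference of the associated Ricci flows in coupled PDE-ODE systems. A componentwise analysis of $\nabla\Rm$ and an induction based on one family of Carleman inequalities improve the decay to an exponential rate, after which a second family shows that the difference vanishes. We keep their choice of $\nabla\Rm$ as the principal unknown, but we study it intrinsically on $(M,g,f)$, and none of these steps is then needed.

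\subsubsection{Passing to a linear equation}
Write $\Delta_f=\Delta-\nabla_{\nabla f}$. On any shrinker, $u=\nabla\Rm$ solves an equation
\begin{equation}\label{eq:linear}
 \Delta_fu+Wu=0,
\end{equation}
where the endomorphism $W$ is an affine function of $\Rm$. In Section \ref{sec:equation} we observe that $W$ is \emph{symmetric}. This fact takes the place of the triangular decomposition in \cite[Section 5]{KW}. It rests on the symmetry of the trilinear form associated to Hamilton's reaction term, which is familiar from the work of Huisken \cite{Huisken} and B\"ohm--Wilking \cite{BohmWilking}.

\subsubsection{Excluding solutions of rapid decay}
In Section \ref{sec:uc} we multiply a rapidly decaying solution of \eqref{eq:linear} by a weight which grows like $f^{\lambda}$. A Rellich-type identity shows that a certain energy of the product on the level sets of $f$ is nondecreasing. This energy tends to zero at infinity, so it is nowhere positive, and this says that the Rayleigh quotient of $u$ on each distant level set is at least of order $\lambda$. Since $\lambda$ is arbitrary, $u$ vanishes there.

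The scheme goes back to Rellich \cite{Rellich} and Kato \cite{Kato}, who used it for the reduced wave equation; see \cite{ItoSkibsted, Kumura} for related results on ends of manifolds. Integrals over the level sets of the potential are also the basic tool in the frequency estimates of Bernstein \cite{Bernstein} and Colding--Minicozzi \cite{CMGrowth}. What we supply is a choice of weights suited to the drift Laplacian on a cylindrical end, where $\nabla\nabla f$ degenerates in the spherical directions.

\subsubsection{Recovering the isometry}
Once $\nabla\Rm=0$, a multiple of $\Rc$ satisfies the Gauss and Codazzi equations. The classical construction of a hypersurface from its fundamental forms then maps $V$ into the round cylinder in $\RR^{n+1}$, and a comparison of volumes shows that the map is injective near infinity. We carry this out in Section \ref{sec:reduction}.

\section{The equation for $\nabla\Rm$}\label{sec:equation}

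From now on $k$ is fixed, and we write $\Cc=\Cc^k$ and $\Cc_r=\Cc^k_r$. Unless indicated otherwise, all norms, connections, and curvatures are those of the shrinker metric $g$. We compute in orthonormal frames $\{e_i\}$ and sum over repeated indices.

On any tensor bundle, $\Rr(\xi,\eta)=\nabla^2_{\xi,\eta}-\nabla^2_{\eta,\xi}$ is a skew-adjoint endomorphism which preserves every parallel subbundle. We put $\Rr_{ab}=\Rr(e_a,e_b)$ and $R_{abcd}=\langle\Rr_{ab}e_d,e_c\rangle$, and denote the bundle of algebraic curvature tensors by $\Kc$.

We will use the following standard local consequences of \eqref{eq:grs} (see, e.g., \cite{PetersenWylie}):
\begin{gather}
 R+\Delta f=\frac n2,\qquad \nabla R=2\Rc(\nabla f),\qquad \nabla_iR_{ibcd}=R_{ibcd}\nabla_if,\label{eq:ids}\\
 \Delta_f\Rm=\Rm-Q(\Rm).\label{eq:rm}
\end{gather}
Here $Q:\Kc\to\Kc$ is the quadratic map
\[
 Q(S)_{abcd}=S_{abij}S_{cdij}+2S_{aicj}S_{bidj}-2S_{aidj}S_{bicj}.
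\]
Equation \eqref{eq:rm} is Hamilton's evolution equation for the curvature tensor \cite{Hamilton}, in the form given in \cite[Chapter 2]{Brendle}, evaluated on a self-similar solution.

\subsection{Symmetry of the zeroth-order term}

\begin{proposition}\label{prop:equation}
On any shrinker, $u=\nabla\Rm$ satisfies $\Delta_fu+Wu=0$ for a smooth field $W$ of symmetric endomorphisms of $T^*M\otimes\Kc$ such that
\begin{equation}\label{eq:wbounds}
 |W|\leq C(n)(1+|\Rm|),\qquad |\nabla W|\leq C(n)|\nabla\Rm|.
\end{equation}
\end{proposition}

\begin{proof}
For any tensor field $T$, the Ricci identities give
\begin{align*}
 \Delta\nabla_aT&=\nabla_a\Delta T+R_{ai}\nabla_iT+2\Rr_{ia}(\nabla_iT)+(\nabla_i\Rr)_{ia}T,\\
 \nabla_if\,\nabla_i\nabla_aT&=\nabla_a(\nabla_{\nabla f}T)-\nabla_a\nabla_if\,\nabla_iT+\nabla_if\,\Rr_{ia}T,
\end{align*}
where $\Rr_{ia}$ acts only on the indices of $T$. The final terms of the two lines agree by the third identity in \eqref{eq:ids}. Subtracting and using \eqref{eq:grs}, we obtain
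\[
 \Delta_f\nabla_aT=\nabla_a\Delta_fT+\tfrac12\nabla_aT+2\Rr_{ia}(\nabla_iT).
\]
Take $T=\Rm$, and let $L:\Kc\to\Kc$ be the differential of $Q$ at $\Rm$. By \eqref{eq:rm}, we have $\Delta_fu+Wu=0$, where, for $v=(v_a)\in T^*M\otimes\Kc$,
\[
 (Wv)_a=-\tfrac32v_a+Lv_a-2\Rr_{ia}v_i.
\]
The endomorphism $W+\frac32\Id$ depends linearly on $\Rm$ with parallel coefficients, which gives \eqref{eq:wbounds}.

The last term of $W$ is symmetric, since
\[
 \langle\Rr_{ia}v_i,\tilde v_a\rangle=-\langle v_i,\Rr_{ia}\tilde v_a\rangle=\langle v_i,\Rr_{ai}\tilde v_a\rangle.
\]
To see that $L$ is symmetric, associate to each $S\in\Kc$ the two symmetric $n^2\times n^2$ matrices with entries $S'_{ab,cd}=S_{abcd}$ and $S''_{ac,bd}=S_{abcd}$. The last two terms of $Q(S)$ have the same inner product with any $T\in\Kc$, so
\[
 \langle Q(S),T\rangle=\tr(S'S'T')+4\tr(S''S''T'').
\]
Differentiating in $S$ at $\Rm$, we find that
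\[
 \langle LS,T\rangle=\tr\big(\Rm'(S'T'+T'S')\big)+4\tr\big(\Rm''(S''T''+T''S'')\big),
\]
which is symmetric in $S$ and $T$.
\end{proof}

\subsection{Some estimates on the end}
For the rest of the paper, $(M,g,f)$ and $V$ are as in Theorem \ref{thm:main}, and we use $\Psi$ to identify $V$ with $\Cc_{r_0}$. By \eqref{eq:ac}, we may fix $r_1>r_0$ such that $\frac12g_k\leq g\leq 2g_k$ and $R>0$ on $\overline{\Cc_{r_1}}$. The elementary estimate for $f$ below is obtained as in \cite[Lemma 2.1]{KW}.

\begin{lemma}\label{lem:end}
On $\overline{\Cc_{r_1}}$, the curvature is bounded and $f=|z|^2/4+O(|z|)$. Moreover, for each $l\geq0$ there is a constant $C_l$ such that
\begin{equation}\label{eq:end}
 \left|R-\tfrac k2\right|+|\nabla\Rm|+|\nabla\nabla\Rm|\leq C_lf^{-l},\qquad \nabla\nabla f\geq-C_lf^{-l}g.
\end{equation}
\end{lemma}

\begin{proof}
The cylinder has parallel curvature and scalar curvature $k/2$. Also, by \eqref{eq:ac}, the tensor $\nabla\nabla f=g/2-\Rc$ differs from $g_k/2-\Rc(g_k)=\frac12|dz|^2\geq0$ by $O(|z|^{-l})$ for every $l$. Hence $\Rm$ is bounded, and \eqref{eq:end} holds with $|z|^{-l}$ in place of $f^{-l}$. It remains to estimate $f$.

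Since $R>0$, we have $f>0$ and $|\nabla\sqrt f|\leq1/2$ by \eqref{eq:grs}. Integrating along the rays $\rho\mapsto(\theta,\rho\sigma)$, $|\sigma|=1$, from the compact set $\partial\Cc_{r_1}$ gives $|\nabla f|\leq\sqrt f=O(|z|)$. The Hessians of $f$ with respect to $g$ and $g_k$ therefore differ by $O(|z|^{-2})$. The rays are $g_k$-geodesics, so $\partial_\rho^2f=1/2+O(\rho^{-2})$ uniformly along them. Two integrations finish the proof.
\end{proof}

Fix $t_0>9$ larger than both $\max_{\partial\Cc_{r_1}}f$ and $\sup_{\Cc_{r_1}}R$, and for $t\geq t_0$ set
\[
 \Omega_t=\Cc_{r_1}\cap\{f>t\},\qquad \Sigma_t=\Cc_{r_1}\cap\{f=t\}.
\]
By Lemma \ref{lem:end}, each $\Omega_t$ is a neighborhood of infinity and $f:\Omega_t\to(t,\infty)$ is proper. Since $|\nabla f|^2=f-R>0$ on $\Sigma_t$, each $\Sigma_t$ is a smooth closed hypersurface.

\section{Reduction to a problem of elliptic unique continuation}\label{sec:reduction}

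The analytic content of Theorem \ref{thm:main} is contained in the following linear statement.

\begin{theorem}\label{thm:uc}
Let $\Ec$ be a parallel subbundle of a tensor bundle over $\Omega_{t_0}$, and let $W$ be a smooth field of symmetric endomorphisms of $\Ec$ with $|W|=O(1)$ and $|\nabla W|=O(f^{-1})$. Suppose that $u$ is a smooth section of $\Ec$ such that
\[
 \Delta_fu+Wu=0,\qquad |u|+|\nabla u|=O(f^{-l})\quad\text{for every } l\geq0.
\]
Then $u\equiv0$ on $\Omega_{t_1}$ for some $t_1\geq t_0$.
\end{theorem}

We will prove Theorem \ref{thm:uc} in Section \ref{sec:uc}. In this section we deduce Theorem \ref{thm:main} and Corollary \ref{cor:main} from it.

\subsection{Mapping into the cylinder}
Put $\kappa=(2(k-1))^{-1/2}$, and regard $(\Cc,g_k)$ as the hypersurface $\{(y,z):|y|=1/\kappa\}$ in $\RR^{k+1}\times\RR^{n-k}$. On any Riemannian manifold $N$, let $P$ denote the endomorphism $2\Rc$ of $TN$, and define a metric connection on $TN\oplus\RR$ by
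\begin{equation}\label{eq:D}
 D_\xi(\eta,s)=\big(\nabla_\xi\eta+\kappa sP\xi,\ \xi(s)-\kappa\langle P\xi,\eta\rangle\big).
\end{equation}
On the cylinder, these are the Gauss and Weingarten formulas, and $D$ is the trivial connection of $\RR^{n+1}$.

\begin{lemma}\label{lem:develop}
Let $(N^n,g,f)$ be a shrinker on which $\nabla\Rm=0$ and
\begin{equation}\label{eq:model}
 P^2=P,\qquad \tr P=k,\qquad \Rr(\xi,\eta)\zeta=\kappa^2\big(\langle P\eta,\zeta\rangle P\xi-\langle P\xi,\zeta\rangle P\eta\big).
\end{equation}
Then $D$ is flat. If its holonomy is trivial, there is a local isometry $F:N\to\Cc$ with $f=f_k\circ F$.
\end{lemma}

\begin{proof}
Write $D_\xi=\nabla_\xi+A_\xi$. Since $P$ is parallel, so is $A$, and the curvature of $D$ is $\Rr(\xi,\eta)+[A_\xi,A_\eta]$. We have
\[
 A_\xi A_\eta(\zeta,s)=-\kappa^2\big(\langle P\eta,\zeta\rangle P\xi,\ s\langle P\xi,P\eta\rangle\big),
\]
so this curvature vanishes by \eqref{eq:model}.

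The subbundle $\ker P\oplus0$ and its orthogonal complement $\im P\oplus\RR$ are $D$-parallel. If the holonomy is trivial, parallel orthonormal frames identify them with $N\times\RR^{n-k}$ and $N\times\RR^{k+1}$, respectively, and identify $D$ with ordinary differentiation. The section
\[
 F=(2\nabla f,\ 1/\kappa)
\]
of $TN\oplus\RR$ then becomes a map $N\to\RR^{k+1}\times\RR^{n-k}$. As $R\equiv k/2$, we have $P\nabla f=\nabla R=0$, and so
\[
 D_\xi F=(2\nabla_\xi\nabla f+P\xi,\ 0)=(\xi,0)
\]
by \eqref{eq:grs}. Thus $F$ is an isometric immersion. Its component in $\RR^{k+1}$ is $y=(0,1/\kappa)$, so it takes values in $\Cc$. Its component in $\RR^{n-k}$ is $z=(2\nabla f,0)$, so $f_k\circ F=|\nabla f|^2+k/2=f$.
\end{proof}

\subsection{Proofs of the main results}
We will use Aronszajn's theorem \cite{Aronszajn} in the following form (see also \cite{Kazdan}): a smooth tensor field on a connected Riemannian manifold which locally satisfies $|\Delta u|\leq C(|u|+|\nabla u|)$ and vanishes on a nonempty open set vanishes identically.

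\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:uc}]
By Proposition \ref{prop:equation} and Lemma \ref{lem:end}, Theorem \ref{thm:uc} applies to $u=\nabla\Rm$. So $\nabla\Rm$ vanishes on some $\Omega_{t_1}$ and, by Aronszajn's theorem, on all of $M$. In each of the equations in \eqref{eq:model}, the difference of the two sides is then a parallel tensor. These equations hold on the cylinder, so by \eqref{eq:ac} the differences tend to zero at infinity in $V$. Hence \eqref{eq:model} holds on $M$, and $D$ is flat.

We claim that $D$ has trivial holonomy over $V$. If $n-k\neq2$, then $V$ is simply connected and there is nothing to prove. If $n-k=2$, then $\pi_1(V)$ is generated by any of the circles $c_s=\{\theta_0\}\times\{|z|=s\}$, $s>r_0$. By \eqref{eq:ac}, $D$ differs along $c_s$ by $O(s^{-2})$ from the connection \eqref{eq:D} of the metric $g_k$, which is trivial. Since $c_s$ has $g_k$-length $2\pi s$, Gronwall's inequality shows that the holonomy of $D$ around $c_s$ is $\Id+O(s^{-1})$. By flatness, these holonomies are conjugate to one another, so they all have trace $n+1$. Being orthogonal, they equal the identity. Lemma \ref{lem:develop} now provides a local isometry $F:V\to\Cc$ with $f=f_k\circ F$.

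Let $V'=\Omega_{t_0}$, and define $r>0$ by $r^2/4+k/2=t_0$. Because $f:V'\to(t_0,\infty)$ is proper, so is $F:V'\to\{f_k>t_0\}$. The target consists of $\Cc_r$ and, when $k=n-1$, its mirror image. Over each of these components, $F|_{V'}$ is a finite covering, possibly empty. If $d$ is the total number of sheets, then
\[
 \vol_g\big(V'\cap\{f<t\}\big)=d\cdot\vol_{g_k}\big(\Cc_r\cap\{f_k<t\}\big)
\]
for all $t>t_0$. On the other hand, $g-g_k\to0$ and $f/f_k\to1$ at infinity, so the two volumes are asymptotic to the same positive multiple of $t^{(n-k)/2}$ as $t\to\infty$. Thus $d=1$. After composing $F$ with $z\mapsto-z$ if necessary, we conclude that $F$ maps $V'$ isometrically onto $\Cc_r$.

Finally, suppose that $f:V\to(t_*,\infty)$ is proper, with $t_*>k/2$. As above, $F$ is then a covering of $\Cc_{r_*}\supset\Cc_r$ by the connected manifold $V$, where $r_*^2/4+k/2=t_*$. This covering has a section over $\Cc_r$, and the inclusion $\Cc_r\subset\Cc_{r_*}$ is a homotopy equivalence. So $F$ is surjective on fundamental groups, and has only one sheet.
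\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have seen that $\nabla\Rm=0$ and \eqref{eq:model} hold on $M$. Lemma \ref{lem:develop} gives a local isometry from the universal cover of $M$ to $\Cc$. It is an isometry, since its domain is complete and $\Cc$ is simply connected. Hence $M=\Cc/\Gamma$, with $f$ induced by $f_k$, for a discrete group $\Gamma$ of isometries acting freely. Isometries of $\Cc$ respect the product structure and $\Gamma$ preserves $f_k$, so $\Gamma$ is a finite subgroup of $\mathrm{O}(k+1)\times\mathrm{O}(n-k)$.

Let $V'$ and $r$ be as in the preceding proof, and let $\Gamma_0\subset\Gamma$ be the stabilizer of $\Cc_r$. The set $V'=\Omega_{t_0}$ is open and connected, and it is closed in $M\cap\{f>t_0\}$ because $f:V'\to(t_0,\infty)$ is proper. It is therefore a component of $\{f_k>t_0\}/\Gamma$, and so is isometric to $\Cc_r/\Gamma_0$ as well as to $\Cc_r$. Both isometries preserve the potentials, and comparing the volumes of sublevel sets shows that $\Gamma_0$ is trivial.

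If $k<n-1$, then $\Gamma=\Gamma_0$. If $k=n-1$, then $\Gamma_0$ has index at most two in $\Gamma$, and a nontrivial element of $\Gamma$ has the form $(\theta,z)\mapsto(B\theta,-z)$ with $B\in\mathrm{O}(n)$ and $B^2=\Id$. It has no fixed point on $\{z=0\}$, so $B=-\Id$.
\end{proof}

\section{Unique continuation at infinity}\label{sec:uc}

It remains to prove Theorem \ref{thm:uc}. We work on $\Omega_{t_0}$ and write $X=\nabla f$.

\subsection{A divergence identity}
The following version of Rellich's identity is the only place where the symmetry of $W$ will be used.

\begin{lemma}\label{lem:rellich}
Let $w$ be a section of $\Ec$, $U$ a field of symmetric endomorphisms of $\Ec$, and $Y$ a vector field. Then the vector field
\begin{equation}\label{eq:J}
 J=2\langle\nabla_iw,\nabla_Yw\rangle e_i+\big(\langle Uw,w\rangle-|\nabla w|^2\big)Y
\end{equation}
satisfies
\begin{align*}
 \dv J&=2\langle\Delta w+Uw,\nabla_Yw\rangle+2\nabla_iY_j\langle\nabla_iw,\nabla_jw\rangle+2\langle\nabla_iw,\Rr(e_i,Y)w\rangle\\
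 &\quad+\langle(\nabla_YU)w,w\rangle+\big(\langle Uw,w\rangle-|\nabla w|^2\big)\dv Y.
\end{align*}
\end{lemma}

\begin{proof}
The first term in \eqref{eq:J} has divergence
\[
 2\langle\Delta w,\nabla_Yw\rangle+2\nabla_iY_j\langle\nabla_iw,\nabla_jw\rangle+2Y_j\langle\nabla_iw,\nabla_i\nabla_jw\rangle.
\]
Since $U$ is symmetric, the derivative of $\langle Uw,w\rangle-|\nabla w|^2$ along $Y$ is
\[
 2\langle Uw,\nabla_Yw\rangle+\langle(\nabla_YU)w,w\rangle-2Y_j\langle\nabla_iw,\nabla_j\nabla_iw\rangle.
\]
Adding these expressions and the term containing $\dv Y$ gives the identity.
\end{proof}

\subsection{The weights}
We will apply Lemma \ref{lem:rellich} with $w=e^{\phi}u$ and $Y=hX$, where $\phi$ and $h$ are functions of $f$. Given $\lambda\geq1$, define $p=p(t)>0$, $\phi=\phi(t)$, and $h=h(t)$ for $t\geq t_0$ by
\begin{equation}\label{eq:weights}
 p^2+p=\frac{\lambda}{t}\Big(1-\frac{1}{\sqrt t}\Big),\qquad \phi=\int_{t_0}^tp,\qquad h=t^{-\frac{n-k}{2}}\exp\Big(\frac{1}{2\sqrt t}\Big).
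\end{equation}
We use the same letters for their compositions with $f$, and set
\[
 q=|\nabla\phi|^2-\Delta_f\phi,\qquad \omega=-h^{-1}\dv(hX).
\]
Note that $h$ and $\omega$ do not depend on $\lambda$. The function $h$ is chosen to make $\omega$ slightly positive, which will compensate for the degeneracy of $\nabla\nabla f$. The function $\phi$ is chosen so that $q$ is close to $\lambda$ and yet increases quickly enough that $X(q)>\omega q$.

\begin{lemma}\label{lem:weights}
On $\Omega_{t_0}$ we have $0<p\leq\lambda/f$, $e^\phi\leq f^\lambda$, and
\[
 \frac q\lambda=1-\frac{1}{\sqrt f}+O(f^{-1}),\qquad \frac{X(q)}{\lambda}=\frac{1}{2\sqrt f}+O(f^{-1}),\qquad \omega=\frac{1}{4\sqrt f}+O(f^{-1}),
\]
where the implied constants are independent of $\lambda$.
\end{lemma}

\begin{proof}
Let a dot denote $t\frac{d}{dt}$, and let $G=\lambda(t^{-1}-t^{-3/2})$, so that $p^2+p=G$. Since $t>9$, both $-\dot G=\lambda(t^{-1}-\frac32t^{-3/2})$ and $\ddot G=\lambda(t^{-1}-\frac94t^{-3/2})$ lie in $[0,G]$. From
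\[
 (1+2p)^2=1+4G,\qquad (1+2p)\dot p=\dot G,\qquad (1+2p)\ddot p=\ddot G-2\dot p^2,
\]
we see first that $\dot p^2\leq G/4$, and then that
\begin{equation}\label{eq:pbounds}
 \max\big\{p,\ p^2,\ |\dot p|,\ |p\dot p|,\ |\ddot p|\big\}\leq G\leq\frac{\lambda}{t}.
\end{equation}
In particular, $e^\phi\leq f^\lambda$.

Put $\beta=1-R/f$. Then $|X|^2=\beta f$, so $X(\psi)=\beta\dot\psi$ for any function $\psi$ of $f$. Using $\nabla\phi=pX$ and $\Delta f=n/2-R$, we compute
\begin{align*}
 q&=(p^2+p)(f-R)-\beta\dot p-p\Big(\frac n2-R\Big)\\
  &=\lambda\Big(1-\frac{1}{\sqrt f}\Big)-\Big(Rp^2+\frac n2p+\beta\dot p\Big),
\end{align*}
and hence
\[
 X(q)=\frac{\lambda\beta}{2\sqrt f}-\Big(X(R)p^2+2R\beta p\dot p+\frac n2\beta\dot p+X(\beta)\dot p+\beta^2\ddot p\Big).
\]
By Lemma \ref{lem:end}, the functions $R$, $X(R)$, and $X(\beta)=(R\beta-X(R))/f$ are bounded, and $\beta=1+O(f^{-1})$. The estimates for $q$ and $X(q)$ thus follow from \eqref{eq:pbounds}. Lastly, since $R=k/2+O(f^{-1})$,
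\[
 \omega=-\Delta f-\beta\frac{\dot h}{h}=R-\frac n2+\beta\Big(\frac{n-k}{2}+\frac{1}{4\sqrt f}\Big)=\frac{1}{4\sqrt f}+O(f^{-1}).\qedhere
\]
\end{proof}

\subsection{Monotonicity of the flux}

\begin{proof}[Proof of Theorem \ref{thm:uc}]
Let $\lambda\geq1$, and put $w=e^\phi u$ and $U=q\Id+W$. Since
\[
 e^{\phi}\Delta_f(e^{-\phi}w)=\Delta_fw-2\nabla_{\nabla\phi}w+qw,
\]
the equation for $u$ becomes
\[
 \Delta w+Uw=(1+2p)\nabla_Xw.
\]
Define $J$ by \eqref{eq:J} with $Y=hX$. As $\nabla Y=h\nabla\nabla f+h'\,df\otimes df$, Lemma \ref{lem:rellich} gives
\begin{align*}
 h^{-1}\dv J&=2\Big(1+2p+\frac{h'}{h}\Big)|\nabla_Xw|^2+\omega|\nabla w|^2+\big(X(q)-\omega q\big)|w|^2\\
 &\quad+2\nabla_i\nabla_jf\,\langle\nabla_iw,\nabla_jw\rangle+2\langle\nabla_iw,\Rr(e_i,X)w\rangle\\
 &\quad+\langle(\nabla_XW-\omega W)w,w\rangle.
\end{align*}

We estimate the three lines in turn, with constants independent of $\lambda$. In the first, we have $p>0$ and $h'/h=O(f^{-1})$, and by Lemma \ref{lem:weights} both $\omega$ and $\lambda^{-1}(X(q)-\omega q)$ equal $\frac14f^{-1/2}+O(f^{-1})$. By \eqref{eq:ids}, $|\Rr(\cdot,X)|\leq C|\nabla\Rm|$, so \eqref{eq:end} shows that the second line is at least $-Cf^{-1}(|\nabla w|^2+|w|^2)$. Since $|X|\leq\sqrt f$, our assumptions on $W$ show that the third is at least $-Cf^{-1/2}|w|^2$. Consequently there is $C_0\geq1$, independent of $\lambda$, such that
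\begin{align*}
 h^{-1}\dv J&\geq2\Big(1-\frac{C_0}{f}\Big)|\nabla_Xw|^2+\Big(\frac{1}{4\sqrt f}-\frac{C_0}{f}\Big)\big(|\nabla w|^2+\lambda|w|^2\big)-\frac{C_0}{\sqrt f}|w|^2
\end{align*}
on $\Omega_{t_0}$. Using Lemma \ref{lem:weights}, fix $t_1\geq\max\{t_0,64C_0^2\}$, independent of $\lambda$, such that $\omega\geq0$ and $q\geq\lambda/2$ on $\Omega_{t_1}$. Then, for every $\lambda\geq8C_0$,
\begin{equation}\label{eq:signs}
 \dv J\geq0\quad\text{and}\quad\dv Y\leq0\qquad\text{on }\Omega_{t_1}.
\end{equation}

Let $\nu=X/|X|$, and let $\nabla^\top w$ denote the restriction of $\nabla w$ to directions tangent to the level sets of $f$. For $t>t_1$, the flux of $J$ through $\Sigma_t$ is
\[
 E(t)=\int_{\Sigma_t}\langle J,\nu\rangle\,dA=\int_{\Sigma_t}\Big(|\nabla_\nu w|^2-|\nabla^\top w|^2+\langle Uw,w\rangle\Big)|Y|\,dA.
\]
Apply the divergence theorem on the compact region between two level sets. By \eqref{eq:signs}, $E(t)$ is nondecreasing, while $\int_{\Sigma_t}|Y|\,dA$ is nonincreasing and hence bounded as $t\to\infty$. For fixed $\lambda$, the endomorphism $U$ is bounded, and
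\[
 |w|+|\nabla w|\leq(1+\lambda)f^{\lambda}\big(|u|+|\nabla u|\big),
\]
which tends to zero uniformly as $f\to\infty$. So $E(t)\to0$ as $t\to\infty$, and therefore $E(t)\leq0$ for all $t>t_1$.

Now fix $t>t_1$. Since $\phi$ is constant on $\Sigma_t$, we have $\nabla^\top w=e^{\phi(t)}\nabla^\top u$ there. Discarding the term $|\nabla_\nu w|^2$ in the inequality $E(t)\leq0$ and dividing by $e^{2\phi(t)}$, we obtain
\[
 \frac\lambda2\int_{\Sigma_t}|u|^2|Y|\,dA\leq\int_{\Sigma_t}\Big(|\nabla^\top u|^2-\langle Wu,u\rangle\Big)|Y|\,dA
\]
for every $\lambda\geq8C_0$. Neither integral depends on $\lambda$, and $|Y|>0$. Letting $\lambda\to\infty$ shows that $u=0$ on $\Sigma_t$. As $t>t_1$ was arbitrary, $u\equiv0$ on $\Omega_{t_1}$.
\end{proof}

\end{document}
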